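\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\RP{\mathbb{RP}}
\def\wt{\widetilde}
\def\e{\mathbf{e}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\title{Homotopy problem for maps between oriented 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that no algorithm can decide whether two maps between closed oriented 3-manifolds are homotopic. This is already so for the self-maps of one fixed manifold, and for branched coverings of a fixed degree between two fixed manifolds. We also determine the compact oriented 3-manifolds $M$ in which homotopy can be decided for maps from arbitrary finite complexes, as it can for loops. They are those with $\pi_2(M)$ finitely generated. For closed $M$ this means that $M$ is prime or is $\RP^3\#\RP^3$.
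\end{abstract}

\maketitle

\section*{\bf Introduction}

Dehn's word and conjugacy problems began as questions about curves: can a loop be shrunk to a point, and can it be deformed into another loop? They are the one-dimensional instances of the basic question of homotopy theory, whether two given maps are homotopic. For target manifolds of dimension at least 4 the case of loops is already unsolvable, because of the fundamental group. For simply connected targets the question can be decided in every dimension. This is a theorem of Filakovsk\'y and Vok\v r\'\i nek \cite{fv}, which builds on work of Brown \cite{brown}.

Manifolds of dimension 3 lie between these two situations. Sela \cite{sela} solved the conjugacy problem in knot groups, and Pr\'eaux \cite{preaux} solved it in the groups of all oriented geometrizable 3-manifolds, hence by Perelman's work in those of all compact oriented 3-manifolds. The membership problem is solvable too \cite{fw}, and so is the homeomorphism problem for closed oriented 3-manifolds; see \cite{afw} for a survey. The universal cover is no obstacle either, since up to homotopy it is a point, $S^3$, or a wedge of 2-spheres. Obstruction theory has been carried out in several cases: by Pontryagin \cite{pont} for maps from 3-complexes to $S^2$, by Hendriks \cite{hendriks} for homotopy equivalences of 3-manifolds, and by Liu and Zhao \cite{lz} for self-maps of $\RP^3\#\RP^3$. One might therefore expect homotopy of maps between 3-manifolds to be decidable. Our main result is that it is not. Below, $\Sigma_2$ is the closed oriented surface of genus 2 and $F_2$ is the free group of rank 2.
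\smallskip

\noindent{\bf Main Theorem.} {\sl There is an integer $r$ with the following property. Put $N_0=\#_r\,S^1\times S^2$ and $M_0=(\Sigma_2\times S^1)\,\#\,N_0$. In each of the following classes, no algorithm decides whether two given maps are homotopic:
\begin{itemize}
\item[$(i)$] maps $M_0\to M_0$;
\item[$(ii)$] branched coverings $N\to M_0$ of degree $d$, for a certain fixed closed hyperbolic 3-manifold $N$ and a certain fixed $d$;
\item[$(iii)$] maps $N_0\to M$, where $M$ is any fixed closed oriented non-prime 3-manifold whose group contains $F_2\times\Z$.
\end{itemize}}
\smallskip

In each case one of the two maps can be kept fixed, and the two maps have the same degree and are homotopic on the 2-skeleton. When the source is allowed to be any finite complex, we can say exactly which targets are tractable.
\smallskip

\noindent{\bf Classification Theorem.} {\sl A compact oriented 3-manifold $M$ has solvable homotopy problem if and only if the abelian group $\pi_2(M)$ is finitely generated. When it is not, the problem is unsolvable for maps from one fixed finite complex of dimension at most 4. If moreover $\partial M$ contains no sphere, this source can be taken to be a 3-complex, or a closed 4-manifold.}
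\smallskip

Here are the definitions. Our 3-manifolds are compact, connected, oriented and triangulated. We write $\pi=\pi_1(M)$ and $A=\pi_2(M)=H_2(\wt M)$. A map is {\it given} as a simplicial map between subdivisions, with rational vertices, of its source and target. The {\it homotopy problem} for $M$ asks for an algorithm which takes a finite complex $X$ and two maps $X\to M$, and decides whether they are freely homotopic. For $X=S^1$ it is the conjugacy problem in $\pi$.

Our negative results hold for based homotopy as well. In that setting dimension 3 is the exact threshold for closed oriented sources, because based homotopy of maps from surfaces to closed 3-manifolds is decidable (Proposition \ref{surfaces}). We do not settle free homotopy for 2-dimensional sources in a general connected sum. Nor do we settle the case of a 3-manifold source when $\pi_2(M)$ is infinitely generated and $\pi$ contains no $F_2\times\Z$.

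The strategy is as follows. We fix a map $f$ and alter it inside a ball by an element $z\in\pi_3(M)$. The new map may still be homotopic to $f$, since a self-homotopy of $f$ on the 2-skeleton can absorb certain Whitehead products. For a suitable $f$, deciding whether $z$ is absorbed amounts to deciding whether an element vanishes in the tensor product of two prescribed finitely presented modules over a subgroup of $\pi$ (\S\S 2, 3). The heart of the proof is that over $F_2\times\Z$ such a tensor product can have unsolvable word problem (Theorem \ref{tensor}). The idea comes from Mihailova's theorem \cite{mih}, in which left and right multiplications in a free group are made to act in step. Her group $F_2\times F_2$ lies in no 3-manifold group. In its place, one module performs the left multiplications and the other the right ones. They are kept in step by the monomials in two central elements of the group ring, $2$ and $h-1$, where $h$ generates the factor $\Z$. That two commuting parameters leave so much room is familiar from the theory of wild rings \cite{kl}.

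The Main Theorem is proved in \S 5. In \S 6 we treat all targets with infinitely generated $\pi_2$, by letting the top cells of the source serve as the states of a machine. In \S 7 we give algorithms for all the other targets.

\section{\bf Reducing the problem}

In this section we sort 3-manifolds into five classes, and describe the pairs of maps used in all the negative results.

\subsection{Reducing to five classes of manifolds}

\begin{lem}\label{classes}
Every 3-manifold $M$ satisfies one of the following conditions:
\begin{itemize}
\item[$(a)$] $M$ is aspherical;
\item[$(b)$] $\pi$ is finite;
\item[$(c)$] $M$ is $S^1\times S^2$ or $\RP^3\#\RP^3$;
\item[$(d)$] $M=M_1\#M_2$, where $\pi_1(M_1)$ has at least two elements and $\pi_1(M_2)$ at least three;
\item[$(e)$] $\pi$ is infinite and $\partial M$ contains a sphere.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $\pi$ is infinite and that $\partial M$ contains no sphere. If $M$ is prime, then it is $S^1\times S^2$, or it is irreducible and hence aspherical by the sphere theorem. Otherwise $M=M_1\#M_2$ with neither summand equal to $S^3$. A summand with finite group is closed, because its boundary could only consist of spheres. By geometrization its group is non-trivial, and has order 2 only if the summand is $\RP^3$.
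\end{proof}

In cases $(a)$, $(b)$, $(c)$ the group $A$ is finitely generated. We shall see in \S 2.2 that in cases $(d)$ and $(e)$ it is not.

\subsection{Reducing to a change on the top cells}\label{plus}

Let $X$ be a finite $n$-complex whose $n$-cells $D_s$, $s\in\mathcal S$, are attached by based maps. Let $f:X\to M$ be a based map and let $z=(z_s)\in\pi_n(M)^{\mathcal S}$. Pinch off an $n$-sphere from each $D_s$ and map it to $M$ by $z_s$. We call the resulting map $f+z$. It agrees with $f$ on the $(n-1)$-skeleton. When the source is a closed connected $n$-manifold, we do the same with a single ball having the base point on its boundary.

Each unsolvability proof below produces a fixed $f$ and elements $z(w)$, indexed by words or integers $w$, such that the set of $w$ with $f+z(w)\simeq f$ is not recursive. Here $z(w)$ is a fixed expression in Whitehead products of fixed 2-spheres, one of which is translated by a loop spelled by $w$. So $f+z(w)$ is a fixed map $X\to X\vee S^1\vee S^2\vee\dots\vee S^2$, followed by a map which depends on $w$ only on the circle. A simplicial representative can therefore be computed from $w$.

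We shall also use the fact that, by simplicial approximation, a homotopy between given maps can be found by exhaustive search whenever one exists.

\section{\bf The homotopy groups of a reducible manifold}

In this section $\pi$ is infinite. We recall how Whitehead products are detected, and then find many independent spheres in $M$.

\subsection{Reviews on Whitehead products}

The Whitehead product is bilinear and $\pi$-equivariant. On $A=\pi_2(M)$ it is symmetric, and for $a,b,c\in A$ the Jacobi identity reads
\begin{equation}\label{jacobi}
[[a,b],c]+[[b,c],a]+[[c,a],b]=0 .
\end{equation}
The non-compact manifold $\wt M$ has the homotopy type of a simply connected 2-complex, that is, of a wedge of 2-spheres. By the Bott--Samelson theorem \cite{bs}, the homology ring of $\Omega\wt M$ is the tensor algebra of $A$. The Hurewicz map of $\Omega\wt M$ thus gives $\pi$-equivariant homomorphisms
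$$\chi:\pi_{i+1}(M)\longrightarrow A^{\otimes i}\qquad(i\geq1),$$
and $\chi$ is the identity for $i=1$. By Samelson's formula \cite{samelson}, for $\beta\in\pi_{i+1}(M)$ and $\gamma\in\pi_{j+1}(M)$,
\begin{equation}\label{sam}
\chi[\beta,\gamma]=\pm\big(\chi\beta\otimes\chi\gamma-(-1)^{ij}\,\chi\gamma\otimes\chi\beta\big),
\end{equation}
where the sign depends only on $i$ and $j$. In particular $\chi[a,b]=\pm(a\otimes b+b\otimes a)$ for $a,b\in A$.

\subsection{Free families of spheres}

Let $H$ be a subgroup of $\pi$. An {\it $H$-free family of size $\nu$} consists of elements $S_1,\dots,S_\nu,S_*$ of $A$ and $H$-linear maps $\varphi_1,\dots,\varphi_\nu:A\to\Z H$ such that
$$\varphi_i(S_j)=\delta_{ij},\qquad \varphi_i(S_*)=0,\qquad\text{the stabilizer of $S_*$ in $\pi$ is trivial.}$$
The sphere $S_*$ will serve to turn free homotopies into based ones.

\begin{lem}\label{sum}
In case $(d)$, every finitely generated subgroup $H$ of infinite index in $\pi$ has $H$-free families of every size.
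\end{lem}

\begin{proof}
Let $T$ be the tree dual to the lifts in $\wt M$ of the connected sum sphere. The group $\pi$ permutes its edges freely and transitively. Every vertex has valence at least 2, and every edge has an endpoint of valence at least 3. Orient the edges from the $M_1$ side to the $M_2$ side. Each edge $\varepsilon$ then defines a class $[\varepsilon]\in A$.

An oriented bi-infinite geodesic $\ell$ of $T$ is followed by a proper path in $\wt M$, which crosses the spheres of $\ell$ once each and meets no other lift. Intersection with this path is a homomorphism $\lambda_\ell:A\to\Z$. Its value on $[\varepsilon]$ is $1$, $-1$ or $0$, according as $\ell$ runs through $\varepsilon$ forwards, backwards or not at all.

Distinct edges $\varepsilon,\varepsilon'$ have distinct classes. Indeed, if they are adjacent, a geodesic through $\varepsilon$ either misses $\varepsilon'$ or runs through it with the opposite sign. If they are not adjacent, the segment between them contains a vertex of valence at least 3, so some geodesic through $\varepsilon$ misses $\varepsilon'$. Hence every $[\varepsilon]$ has trivial stabilizer.

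As $H$ is finitely generated, it preserves a subtree $U$ with finitely many $H$-orbits of edges. As $H$ has infinite index, $U\neq T$. Let $\varepsilon_*$ be an edge leaving $U$, and let $T_0$ be the subtree beyond it. The edges $h\varepsilon_*$, $h\in H$, are distinct and all leave $U$, so the subtrees $hT_0$ are pairwise disjoint. In $T_0$ choose disjoint bi-infinite geodesics $\ell_1,\dots,\ell_\nu$, and an edge $\varepsilon_i$ which $\ell_i$ runs through forwards. Put
$$S_i=[\varepsilon_i],\qquad S_*=[\varepsilon_*],\qquad \varphi_i(a)=\sum_{h\in H}\lambda_{\ell_i}(h^{-1}a)\,h .$$
The sum is finite, because a compact cycle lies over a finite subtree of $T$, which meets only finitely many $hT_0$. These data form an $H$-free family.
\end{proof}

\begin{lem}\label{boundary}
In case $(e)$, some infinite cyclic subgroup $H$ of $\pi$ has an $H$-free family of size 3.
\end{lem}

\begin{proof}
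Let $S\in A$ be the class of a boundary sphere of $\wt M$. Intersection with a proper ray issuing from this sphere is a homomorphism $A\to\Z$, equal to $1$ on $S$ and to $0$ on $\gamma S$ for $\gamma\neq1$. So $S$ is indivisible and has trivial stabilizer.

The manifold $M$ collapses to a 2-complex $K$, and $A$ is the group of 2-cycles of $\wt K$. The coefficients of the cycle $S$ are coprime. Hence there is a finitely supported 2-cochain $\lambda$ with $\lambda(S)=1$. By the prime decomposition, the infinite group $\pi$ has an element $t$ of infinite order. Choose $k\geq 1$ such that $\lambda(t^iS)=0$ whenever $|i|\geq k$. Then take $H=\langle t^{4k}\rangle$, $S_*=S$, and for $i=1,2,3$
$$S_i=t^{ik}S,\qquad \varphi_i(a)=\sum_{h\in H}\lambda(t^{-ik}h^{-1}a)\,h .\qedhere$$
\end{proof}

\section{\bf The homotopy theorems}

We give two criteria for $f+z$ to be homotopic to $f$. The first is necessary and sufficient, for sources built for the purpose. The second is a necessary condition which applies to any closed 3-manifold.

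\subsection{Prescribing the indeterminacy}

Let $Y$ be a connected complex and $LY$ its free loop space. Evaluation $LY\to Y$ is a fibration. It has fibre $\iota:\Omega Y\to LY$, and a section $\mathbf s$ given by the constant loops. We identify $\pi_i(\Omega Y)$ with $\pi_{i+1}(Y)$. For a loop $t$ and a sphere $\sigma$ we write $[t,\sigma]=t\sigma-\sigma$. The following formula goes back to G.~W.~Whitehead \cite{whitehead}.

\begin{lem}\label{brace}
Let $\beta\in\pi_{a+1}(Y)$ and $c\in\pi_k(Y)$, with $a\geq1$ and $k\geq2$. Then $[\iota\beta,\mathbf sc]=\pm\iota[\beta,c]$, with a sign depending only on $a$ and $k$.
\end{lem}

\begin{proof}
By naturality we may take $Y=S^{a+1}\vee S^k$. The left side projects to zero in $Y$, so it equals $\iota y$ for some $y\in\pi_{a+k}(Y)$. This $y$ dies when either sphere is collapsed, so $y=m[\beta,c]$ for an integer $m$. Let $Y'$ be $Y$ with a cell attached along $y$. The classes dual to the two spheres have as product $\pm m$ times the top class of $Y'$. In $LY'$ the bracket vanishes, which yields a map $S^a\times S^k\times S^1\to Y'$. The two classes pull back to the orientation classes of $S^a\times S^1$ and of $S^k$, whose product is a generator. So $m=\pm1$.
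\end{proof}

\begin{thm}\label{realize}
Let $n\geq3$, let $H$ be a finitely generated subgroup of $\pi$, and let $\mathcal S$ be a finite set. Let $\mathcal C$ be a finite family of vectors $c=(c_s)\in\pi_{k(c)}(M)^{\mathcal S}$, with $2\leq k(c)\leq n-1$. Denote by $I$ the subgroup of $\pi_n(M)^{\mathcal S}$ generated by the vectors
$$hy-y\quad\big(h\in H,\ y\in\pi_n(M)^{\mathcal S}\big)\qquad\text{and}\qquad\big([\beta,c_s]\big)_{s\in\mathcal S}\quad\big(c\in\mathcal C,\ \beta\in\pi_{n+1-k(c)}(M)\big).$$
There are a finite $n$-complex $X$, with $n$-cells indexed by $\mathcal S$, and a based map $f:X\to M$ with $f_*\pi_1(X)=H$, such that:
\begin{itemize}
\item[$(i)$] $f+z$ is based homotopic to $f$ if and only if $z\in I$;
\item[$(ii)$] if some $c_s$ has trivial stabilizer in $\pi$, the same holds for free homotopy;
\item[$(iii)$] if $n=3$, then $X$ is homotopy equivalent to a union of $|\mathcal S|$ copies of $\#_r\,S^1\times S^2$ along a common wedge of $r$ circles. Here $r$ is $|\mathcal C|$ plus the number of chosen generators of $H$.
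\end{itemize}
\end{thm}

\begin{proof}
Let $X'$ be the wedge of the following spheres. For each $c\in\mathcal C$ take a sphere $\tau_c$ of dimension $n-k(c)$, and spheres $\sigma_{c,s}$ of dimension $k(c)$ for $s\in\mathcal S$. For each chosen generator $h$ of $H$ take a circle $\tau_h$, and spheres $\sigma_{h,s}$ of dimension $n-1$. Form $X$ by attaching, for each $s$, an $n$-cell $D_s$ along
$$\omega_s=\sum_c[\tau_c,\sigma_{c,s}]+\sum_h[\tau_h,\sigma_{h,s}] .$$
This is the attaching map of the top cell in a connected sum of products of two spheres, which gives $(iii)$. Let $f$ send $\sigma_{c,s}$ to $c_s$ and $\tau_h$ to $h$, and let it be constant on the $\tau_c$ and the $\sigma_{h,s}$. Then $f_*\omega_s=0$, and we extend $f$ over the $n$-cells in any way.

A based homotopy from $f|X'$ to itself is a based map $\Phi:X'\to LY$ lifting $f|X'$, where $Y=M$. The obstruction to extending it over $D_s$, as a homotopy from $f$ to $f$, is an element $o_s\in\pi_n(M)$. Lifting to $LY$ the null-homotopy $f|D_s$ of $f\omega_s$ shows that $\Phi_*\omega_s=\pm\iota o_s$. This determines $o_s$, because the section makes $\iota$ injective on homotopy groups. The homotopy $\Phi$ extends to one from $f$ to $f+z$ exactly when $z=\pm(o_s)$. Both signs depend only on $n$.

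Since $X'$ is a wedge of spheres, the possible maps $\Phi$ are given by
$$\Phi\tau_c=\iota\beta_c,\qquad \Phi\sigma_{c,s}=\mathbf sc_s+\iota u_{c,s},\qquad \Phi\tau_h=\iota u_h\cdot\mathbf sh,\qquad \Phi\sigma_{h,s}=\iota y_{h,s},$$
where $\beta_c,u_{c,s},u_h,y_{h,s}$ are arbitrary homotopy classes of $M$ of the appropriate dimensions. In the H-space $\Omega Y$ all Whitehead products vanish and the fundamental group acts trivially. Also $\mathbf sh$ acts on $\iota y$ as $h$ acts on $y$. By Lemma \ref{brace},
$$\Phi_*\omega_s=\iota\Big(\sum_c\pm[\beta_c,c_s]+\sum_h(hy_{h,s}-y_{h,s})\Big),$$
with signs independent of $s$. As $\Phi$ varies, the vector $(o_s)$ therefore ranges over $I$. This proves $(i)$.

Suppose that in a free homotopy from $f$ to $f+z$ the base point describes a loop $\gamma$. Both maps send $\sigma_{c,s}$ to $c_s$, so $\gamma$ fixes every $c_s$. Under the hypothesis of $(ii)$ we get $\gamma=1$, and the homotopy can be made based.
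\end{proof}

For the projection $S^1\times S^2\to S^2$ followed by a map of degree $m$, the same calculation gives Pontryagin's indeterminacy $2m\Z$ for the Hopf invariant \cite{pont}.

\subsection{An obstruction for closed sources}

The next criterion is a functional cup product, in the sense of Steenrod \cite{steenrod}, with local coefficients. For modules $P,Q$ over a group $G$, we write $(P\otimes Q)_G$ for the coinvariants of the diagonal action on $P\otimes_\Z Q$. A class $\alpha\in H^2(M;P)$ can be evaluated on $A$, which gives a $\pi$-linear map $\alpha:A\to P$.

\begin{thm}\label{cup}
Let $P,Q$ be $\Z\pi$-modules, and let $\alpha\in H^2(M;P)$ and $\alpha'\in H^2(M;Q)$. Let $N$ be a closed 3-manifold and $f:N\to M$ a map with $f^*\alpha=0$ and $f^*\alpha'=0$. Let $z=\sum_i[a_i,b_i]$ with $a_i,b_i\in A$. If $f+z$ is freely homotopic to $f$, then
$$\sum_i\big(\alpha(a_i)\otimes\alpha'(b_i)+\alpha(b_i)\otimes\alpha'(a_i)\big)=0\quad\text{in }(P\otimes Q)_\pi .$$
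\end{thm}

\begin{proof}
Let $M_z$ be $M$ with a 4-cell attached along $z$. The classes $\alpha,\alpha'$ extend to $M_z$. Let $\theta$ be the image of $\alpha\cup\alpha'$ in cohomology with the constant coefficients $(P\otimes Q)_\pi$. The group $H_4(M_z;\Z)$ is generated by the 4-cell. This generator is the image of the fundamental class under the map $\#_i\,S^2\times S^2\to M_z$ defined by the $a_i$ and $b_i$. So the value of $\theta$ on it is, up to sign, the sum in the statement.

In $M_z$ there is a homotopy from $f$ to $f+z$ which sweeps once across the 4-cell. Joining it to a homotopy in $M$, we obtain a map $\Psi:N\times S^1\to M_z$ which sends the fundamental class to a generator of $H_4(M_z;\Z)$, and which restricts to $f$ on $N\times\{1\}$. Cover $S^1$ by two open arcs $U,V$ containing $1$. Then $\Psi^*\alpha$ vanishes on $N\times U$ and $\Psi^*\alpha'$ vanishes on $N\times V$. Their product is therefore zero, and $\Psi^*\theta=0$.
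\end{proof}

\section{\bf Reducing the word problem to a tensor product}

This section is purely algebraic. It contains the step which allows the source to have a single top cell.

\subsection{Two-sided moves in a free group}

Fix a group $\Gamma=\langle g_1,g_2\mid R_1,\dots,R_k\rangle$ with unsolvable word problem. One exists by the Novikov--Boone theorem and the Higman--Neumann--Neumann embedding. Let $F$ be the free group on $g_1,g_2$. List the pairs
$$(1,1),\ (g_1,g_1),\ (g_2,g_2),\ (1,R_1),\ \dots,\ (1,R_k)$$
as $(a_0,b_0),\dots,(a_l,b_l)$. Let $\approx$ be the equivalence relation on $F$ generated by $w\approx a_i^{-1}wb_i$. The following is Mihailova's observation \cite{mih}.

\begin{lem}\label{mihailova}
$w\approx1$ if and only if $w=1$ in $\Gamma$.
\end{lem}

\begin{proof}
Each move preserves triviality in $\Gamma$. Conversely, the class of $1$ is closed under conjugation and under right multiplication by $R_j^{\pm1}$. Since $w\,uR_j^{\pm1}u^{-1}=u\,(u^{-1}wu\,R_j^{\pm1})\,u^{-1}$, it contains the normal closure of the relators.
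\end{proof}

\subsection{The core of the reduction}

Let $H=F\times\langle h\rangle$, with $h$ of infinite order, and let $d=2^{l+2}$.

\begin{thm}\label{tensor}
There are finitely presented $\Z H$-modules $P,Q$ with $dP=dQ=0$, and elements $p\in P$, $q\in Q$, such that for all $w\in F$
$$p\otimes wq=p\otimes q\ \text{ in }(P\otimes Q)_H\quad\Longleftrightarrow\quad w=1\ \text{ in }\Gamma .$$
\end{thm}

\begin{proof}
We first work over $\Lambda=\Z[x,y]$. For $0\leq i\leq l$ put
$$m_i=x^iy^{\,l-i+1},\qquad m_i'=x^{i+1}y^{\,l-i}.$$
Define two left $\Lambda[F]$-modules. The module $\hat P$ has generators $p,p'$, and the module $\hat Q$ has generators $q,q',q_0,\dots,q_l$. The relations say that $x^{l+2}$ kills every generator, and that for $0\leq i\leq l$
\begin{equation}\label{rel}
m_i\,p=m_i'\,a_i\,p',\qquad\quad m_i\,q_i=q,\qquad\quad m_i'\,q_i=b_i\,q' .
\end{equation}
Give $F$ bidegree $(0,0)$, and put
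\begin{gather*}
\deg x=\deg p=(1,0),\qquad\deg y=\deg p'=(0,1),\\
\deg q=(-1,0),\qquad\deg q'=(0,-1),\qquad\deg q_i=-(i+1,\,l-i+1).
\end{gather*}
The three relations in (\ref{rel}) are then homogeneous, of bidegrees $(i+1,l-i+1)$, $(-1,0)$ and $(0,-1)$.

Let $W$ be the bigraded $\Lambda$-module of $F$-coinvariants of $\hat P\otimes_\Lambda\hat Q$. As an abelian group it is generated by symbols $m\,u\otimes wv$, where $m$ is a monomial, $w\in F$, and $u,v$ are generators of $\hat P,\hat Q$. Defining relations are obtained by tensoring a relation of one module with a translate of a generator of the other, and multiplying by a monomial. Each of them either identifies two symbols or kills one. Hence $W$ is a free abelian group.

We compute its part $W_0$ of bidegree $(0,0)$. A symbol or a relation contributes only if, before multiplication by the monomial, both coordinates of its bidegree are at most 0. The contributing symbols are
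$$p\otimes wq,\qquad p'\otimes wq',\qquad m_i\,p\otimes wq_i,\qquad m_i'\,p'\otimes wq_i .$$
None of their monomials is divisible by $x^{l+2}$, so none is killed. The first relation of (\ref{rel}), tensored with $wq_j$, has bidegree $(i-j,j-i)$, and so contributes only for $j=i$. Tensored with $wq$ or $wq'$ it does not contribute. The second relation contributes only with $p$, and the third only with $p'$. Thus the relations of $W_0$ are exactly
$$p\otimes wq\;=\;m_i\,p\otimes wq_i\;=\;m_i'\,p'\otimes a_i^{-1}wq_i\;=\;p'\otimes a_i^{-1}wb_i\,q' .$$
For $i=0$ they give $p\otimes wq=p'\otimes wq'$. It follows that $W_0$ is the free abelian group on $F/\!\approx$, and that $p\otimes wq$ corresponds to the class of $w$.

Now specialize. Let $P=\Z[h^{\pm1}]\otimes_\Lambda\hat P$, where $x\mapsto2$ and $y\mapsto h-1$. Let $Q=\Z[h^{\pm1}]\otimes_\Lambda\hat Q$, where $x\mapsto2$ and $y\mapsto h^{-1}-1$. These are finitely presented $\Z H$-modules, killed by $d$. In the coinvariants, $h$ on the first factor acts as $h^{-1}$ on the second. So $y$ acts in the same way on both factors, and
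$$(P\otimes Q)_H=\big(W/(x-2)W\big)\big[(1+y)^{-1}\big].$$

Put $\zeta=p\otimes wq-p\otimes q\in W_0$. If $w\approx1$ then $\zeta=0$. Suppose that $w\not\approx1$, so that $\zeta$ is the difference of two distinct basis elements of $W_0$. If $\zeta$ vanished in $(P\otimes Q)_H$, we would have
$$(1+y)^j\,\zeta=(x-2)\,\xi$$
for some $j\geq0$ and $\xi\in W$. Compare the components of lowest total degree. On the left it is $\zeta$. On the right it is $-2$ times the lowest component of $\xi$, because $W$ is torsion-free. So $\zeta$ is divisible by 2 in $W$, hence in $W_0$, which is false. Lemma \ref{mihailova} completes the proof.
\end{proof}

\section{\bf The case of maps between closed 3-manifolds}

We now prove the Main Theorem, keeping the notation of \S 4.

\subsection{The maps from $N_0$}\label{maps}

Write $P=A_1/J_1$ and $Q=A_2/J_2$, where $A_1,A_2$ are the free $\Z H$-modules on the generators above. There are $l+5$ generators in all.

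Suppose that $H$ is embedded in $\pi$, that a sphere $S_u\in A$ is chosen for each generator $u$, and that one further element $S_*\in A$ is chosen. The spheres $S_u$ define an $H$-linear map $A_1\oplus A_2\to A$. Let $\mathcal C$ consist of $S_*$ and of the images of the defining relators of $P$ and $Q$. Apply Theorem \ref{realize} with $n=3$ and $|\mathcal S|=1$. We obtain a subgroup $I$ of $\pi_3(M)$ and a map
$$f_0:N_0=\#_r\,S^1\times S^2\longrightarrow M .$$
The integer $r=|\mathcal C|+3$ does not depend on $M$, and $r\geq l+5$. This is the $r$ of the Main Theorem. For $w\in F$ put
$$z(w)=[S_p,wS_q]-[S_p,S_q].$$

\begin{lem}\label{forward}
If $w=1$ in $\Gamma$, then $f_0+z(w)$ is based homotopic to $f_0$.
\end{lem}

\begin{proof}
The Whitehead product gives an $H$-invariant homomorphism $A_1\otimes A_2\to\pi_3(M)/I$. For $c\in\mathcal C$, $g\in H$ and $b\in A$ we have $[gc,b]\equiv[c,g^{-1}b]\equiv0$ modulo $I$. So this homomorphism kills $J_1\otimes A_2$ and $A_1\otimes J_2$, and factors through $(P\otimes Q)_H$. It sends $p\otimes wq-p\otimes q$ to $z(w)$. Theorem \ref{tensor} gives $z(w)\in I$, and Theorem \ref{realize} gives the homotopy.
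\end{proof}

\subsection{Proof of $(iii)$}

Write $M=M_1\#M_2$ with both groups non-trivial. By the Kurosh theorem, a subgroup $H\cong F_2\times\Z$ of $\pi$ is conjugate into a factor. So we are in case $(d)$, and $H$ has infinite index. By Lemma \ref{sum} we can take the $S_u$ and $S_*$ to be an $H$-free family.

The maps $\varphi_u$ give $H$-linear maps $\alpha:A\to A_1\to P$ and $\alpha':A\to A_2\to Q$, and both vanish on $\mathcal C$. By (\ref{sam}), the homomorphism
$$(\alpha\otimes\alpha')\circ\chi:\pi_3(M)\longrightarrow(P\otimes Q)_H$$
vanishes on $I$ and sends $z(w)$ to $\pm(p\otimes wq-p\otimes q)$. If $f_0+z(w)\simeq f_0$, then $z(w)\in I$ by Theorem \ref{realize}$(ii)$, and so $w=1$ in $\Gamma$ by Theorem \ref{tensor}. Lemma \ref{forward} is the converse. By \S\ref{plus}, an algorithm for homotopy would solve the word problem in $\Gamma$.\hfill$\square$

\subsection{Proof of $(i)$}

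Take $M=M_0=(\Sigma_2\times S^1)\#N_0$, with base point in the punctured copy of $N_0$. Embed $H$ in $\pi_1(\Sigma_2\times S^1)$ by taking for $g_1,g_2$ one standard generator from each handle of $\Sigma_2$, and for $h$ the circle factor. Killing the other two standard generators and $\pi_1(N_0)$ gives a retraction $\pi\to H$. It makes $P$ and $Q$ into $\Z\pi$-modules, with $(P\otimes Q)_\pi=(P\otimes Q)_H$. As local systems they are constant on the punctured copy of $N_0$.

Assign to each of the $l+5$ generators $u$ its own summand $S^1\times S^2$ of $M_0$, and regard $S^2$ as the Riemann sphere. We may suppose that the connected sum is formed away from the annulus $S^1\times[0,\infty]$ and from the sphere $\{1\}\times S^2$. Let $S_u$ be this sphere, and let $\vartheta_u$ be the Thom class of a tubular neighbourhood of $S^1\times\{0\}$, so that $\vartheta_u(S_v)=\delta_{uv}$. Put
$$\alpha=\sum_{u\text{ generator of }P}\vartheta_u\cdot u\ \in H^2(M_0;P),\qquad\alpha'=\sum_{u\text{ generator of }Q}\vartheta_u\cdot u\ \in H^2(M_0;Q).$$
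Theorems \ref{cup} and \ref{tensor} give the following, for any closed 3-manifold $N$ and any map $f:N\to M_0$:
\begin{equation}\label{converse}
\text{if }f^*\alpha=0,\ f^*\alpha'=0\text{ and }f+z(w)\simeq f,\text{ then }w=1\text{ in }\Gamma .
\end{equation}

Construct $f_0:N_0\to M_0$ as in \S\ref{maps}, with $S_*=0$. In the cell structure of Theorem \ref{realize}, the 2-cells of $N_0$ are spheres, and $f_0$ sends each of them to $0$ or to an element of $\mathcal C$. Both $\alpha$ and $\alpha'$ vanish on these elements. So $f_0^*\alpha=0$ and $f_0^*\alpha'=0$.

Let $\psi:M_0\to N_0$ collapse the summand $\Sigma_2\times S^1$, and let $f=f_0\psi$. The map $\psi$ is a homeomorphism over a ball, so $f+z=(f_0+z)\psi$. By Lemma \ref{forward} and (\ref{converse}), the self-maps $f+z(w)$ and $f$ of $M_0$ are homotopic if and only if $w=1$ in $\Gamma$.\hfill$\square$

\subsection{Proof of $(ii)$}

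Keep $M_0$, $\alpha$, $\alpha'$ and $f_0$. Intersection modulo $d$ with the $l+5$ annuli $S^1\times[0,\infty]$ defines a connected $d$-fold cyclic covering $f_1:N_1\to M_0$, branched over their boundary circles. It pulls back each $\vartheta_u$ to $d$ times a Thom class. Since $dP=dQ=0$, we get $f_1^*\alpha=0$ and $f_1^*\alpha'=0$. A branch point has a single preimage, so $f_1$ factors through no non-trivial covering. Hence it is surjective on fundamental groups.

Let $f_2$ be the composite
$$N_0\#N_1\longrightarrow N_0\vee N_1\xrightarrow{\ f_0\vee f_1\ }M_0 .$$
It kills $\alpha$ and $\alpha'$ and is surjective on fundamental groups. Its degree is $d$, because $f_0$ lifts to the non-compact cover with group $H$. The based homotopy of Lemma \ref{forward} extends to the wedge, so $f_2+z(w)\simeq f_2$ when $w=1$ in $\Gamma$.

By Boileau and Wang \cite{bw}, there is a degree one map $\psi:N\to N_0\#N_1$ from a closed hyperbolic 3-manifold. By Hopf's theorem (see \cite{epstein}) we may suppose that $\psi$ is a homeomorphism over a ball. Put $f=f_2\psi$. As before, $f+z(w)\simeq f$ if and only if $w=1$ in $\Gamma$.

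Edmonds \cite{edmonds} proved that a map between closed oriented 3-manifolds which has degree at least 3 and is surjective on fundamental groups is homotopic to a branched covering. This applies to $f$ and to every $f+z(w)$, all of which have degree $d$. A simplicial branched covering homotopic to $f+z(w)$ can then be found by exhaustive search. So homotopy of branched coverings $N\to M_0$ of degree $d$ is undecidable.\hfill$\square$

\section{\bf The case of an infinitely generated $\pi_2$}

We prove the negative half of the Classification Theorem, that is, cases $(d)$ and $(e)$ of Lemma \ref{classes}. We write $a\,\e_s$ for the vector with entry $a$ in position $s$ and zero elsewhere, and $\equiv$ for congruence modulo the subgroup $I$ of Theorem \ref{realize}.

\subsection{Connected sums}

\begin{prop}
In case $(d)$, homotopy of maps to $M$ is undecidable for some fixed finite 3-complex as source, and for some fixed closed 4-manifold.
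\end{prop}

\begin{proof}
The free product $\pi$ contains a copy of $F$ of infinite index. Take an $F$-free family $S_1,S_2,S_*$ (Lemma \ref{sum}). Apply Theorem \ref{realize} to the subgroup $F$, with $n=3$, $\mathcal S=\{0,\dots,l\}$, and the vectors
$$S_*\,\e_0,\qquad S_1\,\e_0-(a_iS_1)\,\e_i,\qquad S_2\,\e_i-(b_iS_2)\,\e_0\qquad(1\leq i\leq l).$$
Write $\langle w\rangle=[S_1,wS_2]$ and $z(w)=(\langle w\rangle-\langle1\rangle)\,\e_0$. We claim that $z(w)\in I$ if and only if $w\approx1$.

Bracket the second vector with $wS_2$ and the third with $w^{-1}S_1$. This gives, for all $w\in F$,
$$\langle w\rangle\,\e_0\equiv\langle a_i^{-1}w\rangle\,\e_i,\qquad\langle w\rangle\,\e_i\equiv\langle wb_i\rangle\,\e_0 .$$
So $w\approx1$ implies $z(w)\in I$.

For the converse, let $u\mapsto\bar u$ be the linear extension of inversion to $\Z F$. Let $\kappa:\pi_3(M)\to\Z F$ be $(\varphi_1\otimes\varphi_2)\circ\chi$ followed by $u\otimes v\mapsto\bar uv$. It is $F$-invariant. By (\ref{sam}), up to one overall sign,
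$$\kappa[\beta,aS_1]=a^{-1}\varphi_2(\beta),\qquad\kappa[\beta,bS_2]=\overline{\varphi_1(\beta)}\,b,\qquad\kappa[\beta,S_*]=0$$
for $a,b\in F$ and $\beta\in A$. Send a vector $(z_i)$ to the image of $\sum_i\kappa(z_i)\,b_i$ in the free abelian group on $F/\!\approx$. The bracket of $\beta$ with the second vector goes to the image of $\varphi_2(\beta)-a_i^{-1}\varphi_2(\beta)b_i$, which is zero. The brackets with the other two vectors also go to zero. So this homomorphism vanishes on $I$. It sends $z(w)$ to $\pm([w]-[1])$, which proves the claim. By Lemma \ref{mihailova} and Theorem \ref{realize}$(ii)$, the problem is unsolvable for the 3-complex $X$.

By Theorem \ref{realize}$(iii)$, $X$ is homotopy equivalent to a union of closed 3-manifolds $N_s$ along a wedge of circles. Thicken this wedge to an oriented 4-dimensional handlebody $V_0$. By general position, push $|\mathcal S|$ disjoint copies of the wedge into $\partial V_0$. Glue $N_s\times[0,1]$ to $V_0$ by identifying a regular neighbourhood of the wedge in $N_s\times\{0\}$ with a regular neighbourhood of the $s$-th copy, compatibly with fundamental groups. The result is a compact 4-manifold $V\simeq X$. Its double retracts onto $V$. Two maps on $V$ are homotopic if and only if their composites with this retraction are, so the double is a closed source with the required property.
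\end{proof}

\subsection{Manifolds with a boundary sphere}

Here $\pi$ need not contain a non-abelian free group, and we use two counters instead. We need Conway's theorem \cite{conway} in the following form. There are integers $k\geq1$ and $u_j,v_j$ $(0\leq j<k)$ such that the map
$$C:\Z\to\Z,\qquad C(kn+j)=u_jn+v_j,$$
fixes $1$, and the set of integers whose forward orbit contains $1$ is not recursive.

To obtain this form, take a register machine with unsolvable halting problem which empties its registers before halting. Code a configuration by a product of prime powers, with one prime for each register and one for each non-halting state. A step of the machine multiplies the code by a rational number which depends only on its residue modulo the product $k$ of these primes. On the remaining residue classes let $C$ be the identity.

\begin{prop}
In case $(e)$, homotopy of maps to $M$ is undecidable for some fixed finite 4-complex as source.
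\end{prop}

\begin{proof}
Consider configurations $(s;n_1,n_2)$, with $n_1,n_2\in\Z$ and a state $s\in\{\circ,0,\dots,k-1\}$. Let $\sim$ be the equivalence relation generated by the rules
\begin{align*}
(\circ;n_1,n_2)&\sim(\circ;n_1-k,n_2+1),&(\circ;j,n_2)&\sim(j;v_j,n_2),\\
(j;n_1,n_2)&\sim(j;n_1+u_j,n_2-1),&(j;n_1,0)&\sim(\circ;n_1,0).
\end{align*}
Define the value of a configuration to be $n_1+kn_2$ in state $\circ$, and $n_1+u_jn_2$ in state $j$. Configurations with the same state and value are equivalent. The rule $(\circ;j,n_2)\sim(j;v_j,n_2)$ applies $C$ to the value, and the other rules preserve it. Since $C(1)=1$, we have $(\circ;m,0)\sim(\circ;1,0)$ if and only if the orbit of $m$ contains $1$.

Split each rule of the left column into two, through a new intermediate state, and let $\mathcal S$ be the enlarged set of states. Every rule now passes from a state $s$ to a state $s'$ and changes only one counter $n_i$, whatever the value of the other. It is of one of two kinds:
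\begin{itemize}
\item a {\it shift} adds a constant $a$ to $n_i$;
\item a {\it test} applies only when $n_i$ equals a constant $a$, and replaces it by a constant $b$.
\end{itemize}

Take $H=\langle t\rangle$ and an $H$-free family $S_1,S_2,S_3,S_*$ as in Lemma \ref{boundary}. Apply Theorem \ref{realize} with $n=4$ and the following vectors:
\begin{align*}
&S_*\,\e_s\ \text{ and }\ S_3\,\e_s&&\text{for each state $s$},\\
&S_i\,\e_s-(t^aS_i)\,\e_{s'}&&\text{for each shift},\\
&[S_3,t^aS_i]\,\e_s-[S_3,t^bS_i]\,\e_{s'}&&\text{for each test}.
\end{align*}
Put
$$L_1(n_1,n_2)=[[S_3,t^{n_2}S_2],t^{n_1}S_1],\qquad L_2(n_1,n_2)=[[S_3,t^{n_1}S_1],t^{n_2}S_2],$$
and $z(m)=\big(L_2(m,0)-L_2(1,0)\big)\,\e_\circ$. By Theorem \ref{realize}$(ii)$ it suffices to show that $z(m)\in I$ if and only if $(\circ;m,0)\sim(\circ;1,0)$.

The Jacobi identity (\ref{jacobi}) and the vector $S_3\,\e_s$ give $L_1(n_1,n_2)\,\e_s\equiv-L_2(n_1,n_2)\,\e_s$. Bracketing the vector of a shift of $n_2$ with $t^{-n_2}[S_3,t^{n_1}S_1]$, and translating by $t^{n_2}$, gives
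$$L_2(n_1,n_2)\,\e_s\equiv L_2(n_1,n_2+a)\,\e_{s'}.$$
Bracketing the vector of a test of $n_1$ with $t^{n_2}S_2$ gives
$$L_2(a,n_2)\,\e_s\equiv L_2(b,n_2)\,\e_{s'}.$$
Shifts of $n_1$ and tests of $n_2$ give the corresponding congruences for $L_1$, and hence for $L_2$. So the class of $L_2(n_1,n_2)\,\e_s$ modulo $I$ depends only on the class of $(s;n_1,n_2)$. This proves one implication.

For the other, let $\kappa$ be $(\varphi_1\otimes\varphi_3\otimes\varphi_2)\circ\chi$ followed by
$$t^{i_1}\otimes t^{i_3}\otimes t^{i_2}\longmapsto(i_1-i_3,\ i_2-i_3).$$
This is an $H$-invariant homomorphism from $\pi_4(M)$ to the free abelian group on $\Z^2$. Applied to each coordinate, it maps $\pi_4(M)^{\mathcal S}$ to the free abelian group on the configurations. We evaluate it on the generators of $I$, using (\ref{sam}).

In $\chi[\beta,c]$, with $c\in A$, the factor $c$ stands first or last. Both $\varphi_1$ and $\varphi_2$ vanish on $S_3$ and $S_*$, so $\kappa[\beta,S_3]=\kappa[\beta,S_*]=0$. Next let $\beta\in\pi_3(M)$, and write $(\varphi_1\otimes\varphi_3)\chi\beta=\sum\mu_{ij}\,t^i\otimes t^j$. Then
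$$\kappa[\beta,t^aS_2]=\pm\sum\mu_{ij}\,(i-j,\ a-j).$$
Finally let $\beta\in A$, and write $\varphi_2(\beta)=\sum\mu_j\,t^j$. Then
$$\kappa[\beta,[S_3,t^aS_1]]=\pm\sum\mu_j\,(a,j).$$
The signs do not depend on $a$, and symmetric formulas hold with the two counters exchanged. So $\kappa$ maps $I$ into the span of the differences of equivalent configurations. The last formula also shows that $\kappa$ sends $z(m)$ to $\pm\big((\circ;m,0)-(\circ;1,0)\big)$. If $z(m)\in I$, these two configurations are therefore equivalent.
\end{proof}

\section{\bf Solutions to the homotopy problem in the remaining cases}

We finish the proof of the Classification Theorem by giving algorithms in cases $(a)$, $(b)$ and $(c)$. We then treat surfaces. The source $X$ may be assumed connected.

\subsection{Aspherical manifolds}

Two maps to an aspherical $M$ are homotopic exactly when they induce conjugate homomorphisms. So we must decide whether two tuples $(u_i)$, $(v_i)$ in $\pi$ are simultaneously conjugate.

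If $\partial M\neq\emptyset$, then $\pi$ is a CAT(0) group \cite{bridson}. If $M$ is closed and is not flat, Nil or Sol, then $\pi$ is a hierarchically hyperbolic group \cite[Theorem 1]{hrss}. In both cases $\pi$ is semihyperbolic \cite{bh,hhp}, and the usual solution of the conjugacy problem applies to tuples. Indeed, suppose that $\gamma^{-1}v_i\gamma=u_i$ for all $i$, and let $\gamma_t$ be the combing path from $1$ to $\gamma$. It fellow-travels its translate by $v_i$, so the lengths of the $\gamma_t^{-1}v_i\gamma_t$ are bounded linearly in terms of the input. It is therefore enough to search, among the finitely many tuples within such a bound, for a chain of conjugations by generators from $(v_i)$ to $(u_i)$.

Otherwise $\pi$ is virtually polycyclic. There conjugacy is decidable, and centralizers and intersections of subgroups are computable \cite{bcrs}. A product of two subgroups is closed in the profinite topology \cite{lw}, so membership in it is decidable. For each $i$ the conjugators from $v_i$ to $u_i$, if there are any, form a coset of a centralizer. The facts just quoted allow us to intersect these cosets one at a time.

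\subsection{Finite and two-ended fundamental groups}

In cases $(b)$ and $(c)$, the cover $\wt M$ is compact or is $S^2\times\R$. By the computability of Postnikov systems \cite{brown,fv}, for every $n\geq2$ we can compute the finitely generated group $\pi_n(M)$, and the class in it of any given sphere. We first decide based homotopy of $f,g:X\to M$, by a cell-by-cell version of the method of \cite{fv}.

Let $X_0$ be the 1-skeleton of $X$, and obtain $X_{i+1}$ from $X_i$ by adding one simplex. Let $G_i$ be the group of based self-homotopies of $f|X_i$, up to homotopy. We construct inductively a finite generating set of $G_i$, and a based homotopy $\Phi_i$ from $f|X_i$ to $g|X_i$ if there is one. The group $G_0$ is a direct sum of copies of $\pi_2(M)$, one for each edge outside a maximal tree. The existence of $\Phi_0$ is an instance of the word problem.

If the new simplex has dimension $n\geq 2$, the space of based maps on $X_{i+1}$ is the homotopy fibre of a map from the space of based maps on $X_i$ to $\Omega^{n-1}M$. This gives an exact sequence
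$$\pi_{n+1}(M)\longrightarrow G_{i+1}\longrightarrow G_i\xrightarrow{\ o\ }\pi_n(M),$$
in which the first map has central image and $o$ is the obstruction to extension. The homotopy $\Phi_{i+1}$ exists if and only if the obstruction to extending $\Phi_i$ lies in $o(G_i)$. This can be decided, and $\Phi_{i+1}$ is then found by search.

By induction $G_i$ is nilpotent of class at most $i+1$. So $\ker o$ is generated by the iterated commutators of weights $2$ to $i+1$ in the generators, together with the products of powers of generators given by a basis of the integer relations among their images. We extend these self-homotopies over the new simplex by search. Together with generators of $\pi_{n+1}(M)$, they generate $G_{i+1}$. This completes the induction.

The maps $f$ and $g$ are freely homotopic if and only if $f$ is based homotopic to $\gamma\cdot g$ for some $\gamma\in\pi$, where $\gamma$ acts by moving the base point. Only finitely many $\gamma$ need to be tried. This is clear when $\pi$ is finite. In $S^1\times S^2$, rotation of the circle shows that $\pi$ acts trivially. For $\RP^3\#\RP^3$ the group $\pi$ is infinite dihedral. If $g_*\pi_1(X)$ consists of translations, then $g$ lifts to $S^1\times S^2$, translations fix its class, and two values of $\gamma$ suffice. Otherwise $g_*(u)$ is a reflection for some $u\in\pi_1(X)$. At most two elements conjugate it to $f_*(u)$, and they can be computed. The Classification Theorem is proved.\hfill$\square$

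\subsection{Maps from surfaces}

\begin{prop}\label{surfaces}
For every closed 3-manifold $M$, one can decide whether two based maps from a closed oriented surface $\Sigma$ to $M$ are based homotopic.
\end{prop}

\begin{proof}
Using the word problem, check that the two maps $f,g$ induce the same homomorphism, and let $H$ be its image. If $A=0$ we are done. Otherwise cut $M$ along finitely many disjoint spheres, none bounding a ball, into punctured irreducible manifolds. Let $T$ be the dual tree in $\wt M$ and $E$ its set of edges, oriented equivariantly. The group $\pi$ acts freely on $E$, and $T$ has no vertex of valence 1. By Mayer--Vietoris, $A$ is the quotient of $\Z[E]$ by the elements $\partial v$. Here $v$ runs over the vertices with finite stabilizer, and $\partial v$ is the signed sum of the edges at $v$.

By search, find $a\in\Z[E]$ such that $g$ is based homotopic to $f+a$. By obstruction theory, $f$ and $g$ are based homotopic if and only if $a$ vanishes in $H^2(\Sigma;A)=A_H$. This means that $a=\sum n_v\,\partial v$ in $\Z[H\backslash E]$, the sum being over finitely many $H$-orbits of vertices with finite stabilizer.

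Choose a finite subtree $K$ containing the support of $a$, a vertex $v_0$, and the images of $v_0$ under generators of $H$. Then $HK$ is a subtree. Suppose that $n_v\neq0$ for some $v\notin HK$, and take such a $v$ farthest from $HK$. Its stabilizer in $H$ fixes the edge leading towards $HK$, and so is trivial. An edge at $v$ leading away from $HK$ then has coefficient $\pm n_v$ in the sum and coefficient $0$ in $a$, a contradiction. So only vertices of $K$ are needed. The membership problem for $H$ is solvable, uniformly in its generators \cite{fw}. It tells us which of the finitely many edges involved lie in the same $H$-orbit. What remains is a finite system of linear equations over $\Z$.
\end{proof}

\end{document}
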